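\documentclass{ws-procs961x669}
\newcommand{\bv}[1]{\mathbf{#1}}

\begin{document}
\title{Gravitomagnetism with LISA in free fall:\\
a conserved Sagnac delay and a signal in the arm lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that LISA could detect the gravitomagnetic fields of the Sun and of the Milky Way through an annual modulation of its Sagnac delay. We compute the response including the action of these fields on the spacecraft. In any space-time, the symmetric Sagnac delay of a freely falling triangle is conserved at the order of its area, so both modulations cancel. We find the law governing the residual drift and evaluate it for LISA. The solar field remains observable in the arm lengths, where it produces a line of $43\,\mu$m at three cycles per year, $10^5$ times the cancelled modulation. We construct a combination of five orbital harmonics that retains the solar angular momentum and removes, to first order, all errors in the initial conditions, any spherically symmetric correction to the solar field, and the solar quadrupole. Under the ideal assumptions of the original proposal, its threshold for the solar field is about $600$ times lower than the one quoted there.
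\end{abstract}

\bodymatter

\section{Introduction}

The space-time around a rotating body distinguishes between the two senses of revolution. When gravity is weak, the distinction is described by a gravito-magnetic (GM) field, which deflects moving masses and makes the time of flight of light depend on its direction. The field of the Earth has been observed with laser-ranged satellites\cite{CP} and with orbiting gyroscopes.\cite{GPB} That of the Sun is harder to isolate, because in planetary ranging it is entangled with the solar quadrupole $J_2$.\cite{Iorio} That of the Galaxy, which would carry information on the rotation of the dark halo, is weaker still.

Large optical loops in space offer another route. Tartaglia, Bassan, Pucacco, Ferroni and Vetrugno\cite{T21} proposed to measure the GM flux through the LISA triangle from the delay between counter-propagating signals. With a displacement resolution of $10$ pm they obtained a threshold of $1.8\times10^{-30}\,{\rm m}^{-1}$. The solar field is $2.8\times10^{-28}\,{\rm m}^{-1}$, and they assumed $3\times10^{-30}\,{\rm m}^{-1}$ for the galactic one. Both fluxes would be recognized by their annual modulation. The journal version\cite{T22} identifies the much larger kinematic Sagnac effect\cite{Shaddock} as the main obstacle. Recent reviews\cite{Ni,Nayeri} also discuss loop delays as probes of gravito-magnetism.

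The kinematic term, however, itself depends on the GM field, because the spacecraft fall freely in that field. We shall show that its change compensates the modulation of the flux. For a uniform field this is the gravitational Larmor theorem.\cite{Mashhoon} Our conservation law holds in every space-time, and so covers the solar dipole, which no rotation can remove. It is a counterpart, for three separate bodies, of Kelvin's circulation theorem. The insensitivity of Sagnac signals to weak gravitational waves of long wavelength\cite{TAE,SSW} is a known instance.

We then look for a signal that survives. The closest earlier work is that of Pucacco, Bassan and Visco,\cite{PBV} who used Hill's equations to find the effect on LISA's arms of the Schwarzschild field and of an untilted quadrupole. Post-Newtonian Hill equations are developed in Ref.~[\citenum{HCW}]. Other uses of inter-spacecraft timing for tidal and GM measurements are studied in Refs.~[\citenum{TCY,ER}]. The idea of cancelling multipoles by a linear combination of observables comes from satellite laser ranging.\cite{C96} What we add is the conservation law with its drift, the response of LISA to the tilted solar spin, and a proof that the three arm lengths suffice to separate that spin from the orbit errors and from $J_2$.

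\section{Weak-field space-time of the solar system}

We write the line element as
\begin{equation}
ds^2=-\Big(1+\frac{2\Phi}{c^2}\Big)c^2dt^2+2\,\bv A\cdot d\bv x\,c\,dt+\Big(1-\frac{2\Phi}{c^2}\Big)d\bv x^2 ,
\label{metric}
\end{equation}
with $\bv A$ independent of time. The GM field $\bv B=\nabla\times\bv A$ is an inverse length, as in Ref.~[\citenum{T21}]. Except in Sec.~\ref{general}, we work to first order in $\bv A$. We keep the leading power of $1/c$ separately in the terms without $\bv A$ and in those linear in $\bv A$. A light ray then acquires the extra time of flight $c^{-1}\int\bv A\cdot d\bv x$, and a free body obeys
\begin{equation}
\dot{\bv v}=\bv g(\bv x,\bv v)=-\nabla\Phi+c\,\bv v\times\bv B .
\label{force}
\end{equation}
For the Sun, whose angular momentum is $\bv J$,
\begin{equation}
\bv B=\frac{2G}{c^3}\,\nabla\frac{\bv J\cdot\bv x}{r^3},\qquad
B_\odot\equiv\frac{2GJ}{c^3R^3}\simeq2.8\times10^{-28}\,{\rm m}^{-1},
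\label{dipole}
\end{equation}
where $R=1$ AU. The spin axis is inclined by $\chi\simeq7.25^\circ$ to the pole of the ecliptic.

\section{Light signals among freely falling spacecraft}

Let each spacecraft carry a clock showing its proper time. A signal leaves spacecraft $i$ at the reading $\tau_i$ and reaches spacecraft $j$ at the reading $\tau_j$. We regard the pseudo-range $P_{ij}=\tau_j-\tau_i$ as a function of the mean reading $\tau=(\tau_i+\tau_j)/2$, and define
\begin{equation}
T_{ij}=\tfrac12(P_{ij}+P_{ji}),\qquad \Delta=\sum\,(P_{ij}-P_{ji}).
\label{obs}
\end{equation}
Sums run over the arms $(ij)=(12),(23),(31)$. The $cT_{ij}$ are the measured arm lengths, and $\Delta$ is the symmetric Sagnac delay. Neither involves a choice of coordinates.

The delay between two signals sent around the triangle from spacecraft 1 follows by evaluating each $P_{ij}$ at the middle of its own leg. To leading order it equals
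\[
\Delta+\dot T_{23}(T_{12}-T_{31})+\dot T_{31}(T_{12}+T_{23})-\dot T_{12}(T_{23}+T_{31}).
\]
Thus $\Delta$ is all that such an experiment adds to the arm lengths.

For a given arm put $\bv l=\bv x_j-\bv x_i$ and $\bv w=\bv v_j-\bv v_i$. A signal of duration $T$, centred on the time $t$, spans the vector $\bv l+(\bv v_i+\bv v_j)T/2$. Hence
\[
P_{ij}-P_{ji}=2[\tau_j(t)-\tau_i(t)]+\frac{\bv l\cdot(\bv v_i+\bv v_j)}{c^2}+\frac2c\int_i^j\bv A\cdot d\bv x .
\]
The clock readings cancel around the loop, leaving
\begin{equation}
c^2\Delta=\sum\bv l\cdot(\bv v_i+\bv v_j)+2c\oint\bv A\cdot d\bv x .
\label{split}
\end{equation}
The first term is the kinematic Sagnac effect. The second is the flux signal of Ref.~[\citenum{T21}].

We now differentiate Eq.~(\ref{split}) along the motion. Since $\sum(v_j^2-v_i^2)=0$, the first term gives $\sum\bv l\cdot(\bv g_i+\bv g_j)$. For the second, label the points of an arm by $\bv x=\bv x_i+\lambda\bv l$, with velocity $\bv v=\bv v_i+\lambda\bv w$ and $0\le\lambda\le1$. The formula for the flux through a moving circuit, together with $\oint\nabla\Phi\cdot d\bv x=0$, gives $-2\sum\int_0^1\bv l\cdot\bv g\,d\lambda$. Every smooth function satisfies $h(0)+h(1)-2\int_0^1h=\int_0^1\lambda(1-\lambda)h''$. Writing $\partial_l=\bv l\cdot\nabla$, we obtain
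\begin{equation}
c^2\dot\Delta=\sum\int_0^1\!\lambda(1-\lambda)\;\bv l\cdot
\big[-\nabla\partial_l^2\Phi+c\,\bv v\times\partial_l^2\bv B+2c\,\bv w\times\partial_l\bv B\big]\,d\lambda .
\label{drift}
\end{equation}
This holds for a triangle of any size and shape, however it flexes. Only derivatives of $\bv B$ appear, and every term is cubic in the relative positions and velocities.

\subsection{Arbitrary space-times}\label{general}

The cancellation needs neither a weak field nor stationarity. Set $c=1$ and take any smooth Lorentzian metric. Consider three timelike geodesics, parametrized by proper time, which depend smoothly on $\epsilon$ and coincide at $\epsilon=0$ with a geodesic of tangent $u$. Choose the origins of the clocks so that the three Jacobi fields are orthogonal to $u$. We work on a compact interval of $\tau$ on which no two of these fields meet. We write $R(a,b,c,d)=R_{\alpha\beta\gamma\delta}a^\alpha b^\beta c^\gamma d^\delta$, with $R_{0i0j}=\partial_i\partial_j\Phi$ in the Newtonian limit.

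Let $F(\tau_i,\tau_j)$ be Synge's world function\cite{Synge} between two of the world lines, that is, half the squared geodesic interval. Put $\tau_i=\tau-\delta/2$ and $\tau_j=\tau+\delta/2$. At $\epsilon=0$ we have $F=-\delta^2/2$, and the first variation in $\epsilon$ vanishes by orthogonality. Therefore
\[
F=-\tfrac12\delta^2+\epsilon^2H(\tau,\delta,\epsilon)
\]
with $H$ smooth and $H(\tau,0,0)>0$. By the implicit function theorem applied to $\delta/\epsilon$, the equation $F=0$ has two smooth roots of order $\epsilon$. They are $\delta_+=P_{ij}$ and $\delta_-=-P_{ji}$. Subtracting the equations that they satisfy gives
\[
\delta_++\delta_-=2\epsilon^2\,\frac{H(\delta_+)-H(\delta_-)}{\delta_+-\delta_-}.
\]
In particular $\delta_++\delta_-=O(\epsilon^2)$, so the quotient is $\partial_\delta H|_{\delta=0}+O(\epsilon^2)$. It follows that
\begin{equation}
P_{ij}-P_{ji}=(\partial_{\tau_j}-\partial_{\tau_i})F\big|_{\delta=0}+O(\epsilon^4)
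=l\cdot u_i+l\cdot u_j+O(\epsilon^4).
\label{arm}
\end{equation}
Here $u_i,u_j$ are the four-velocities, and $l$ is the tangent of the geodesic, with $0\le\lambda\le1$, joining events of equal clock reading. The remainder is smooth, so its derivative in $\tau$ is also $O(\epsilon^4)$.

The derivative of the main term is $(\partial_{\tau_j}^2-\partial_{\tau_i}^2)F$. Because the world lines are geodesics, the second variation formula gives
\[
\partial_{\tau_j}^2F=\int_0^1\big[Y'\cdot Y'-R(Y,l,Y,l)\big]d\lambda ,
\]
where $Y$ is the Jacobi field along the arm with $Y(0)=0$ and $Y(1)=u_j$. In a parallel frame $Y=\lambda u_j+O(\epsilon^2)$, and the correction vanishes at both ends. Thus
\[
\partial_{\tau_j}^2F=-1-\int_0^1\lambda^2R(u_j,l,u_j,l)\,d\lambda+O(\epsilon^4).
\]
The same formula holds at the other end, with $u_i$ and $(1-\lambda)^2$. We subtract the two, put $w=u_j-u_i$, and expand the curvature about $\lambda=1/2$. Summing over the arms yields
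\begin{equation}
\frac{d\Delta}{d\tau}=-\sum\Big[\tfrac16(\nabla_lR)(u,l,u,l)+\tfrac23R(u,l,w,l)\Big]+O(\epsilon^4).
\label{covariant}
\end{equation}
The value of $\Delta$ follows from Eq.~(\ref{arm}) in normal coordinates, where the metric is flat up to $O(\epsilon^2)$:
\begin{equation}
\Delta=l_{23}\cdot w_{12}-l_{12}\cdot w_{23}+O(\epsilon^3).
\label{wronskian}
\end{equation}
This is the Wronskian of two Jacobi fields. Its Newtonian form is a variable of Lagrange's reduction of the three-body problem.\cite{AC}

We conclude that \textit{in every space-time the symmetric Sagnac delay of a freely falling triangle is, at the order of the area, a constant fixed by the initial conditions.} It drifts only at third order, through the tidal gradient and the magnetic part of the curvature. As a check, the metric (\ref{metric}) gives $R(u,l,w,l)=-\frac12\bv l\cdot(\bv w\times\partial_l\bv B)$ for an observer at rest, and Eq.~(\ref{covariant}) then agrees with Eq.~(\ref{drift}).

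\subsection{The galactic field}

Over the solar system the galactic field is taken in Ref.~[\citenum{T21}] to be a constant $\bv B_0$, so that $\bv A=\frac12\bv B_0\times\bv x$. It is absent from Eq.~(\ref{drift}). Nor can it act indirectly through the orbits. In coordinates rotating with angular velocity $-c\bv B_0/2$ its term in Eq.~(\ref{metric}) is cancelled, for light, spacecraft and planets alike.\cite{Mashhoon} All the $P_{ij}$ are then those of a solar system with $\bv B_0=0$. Only a comparison with distant sources could reveal the rotation, which is $3\times10^{-9}$ arcseconds per year for $B_0=3\times10^{-30}\,{\rm m}^{-1}$.

The gradient of the field does contribute. LISA has arms $L=2.5\times10^9$ m and relative speeds up to $nL$, where $n=2\pi/$yr. The last term of Eq.~(\ref{drift}) therefore changes $c\Delta$ by at most $ntL^3|\nabla\bv B|$. Even if the field varies over only $100$ pc, so that $|\nabla\bv B|\simeq10^{-48}\,{\rm m}^{-2}$, this is $4\times10^{-19}$ m in four years. The indirect effect through the orbits scales with the same factor $L^3|\nabla\bv B|$.

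\section{LISA in the field of the Sun}

We use units $n=R=GM_\odot=1$, so that $t$ is an orbital angle. The axes $\hat x,\hat y,\hat z$ point radially, along a circular reference orbit, and normally to it. We count $t$ from the longitude towards which the solar spin leans. Then
\[
\hat J=\bv m\sin\chi+\hat z\cos\chi,\qquad \bv m=(\cos t,-\sin t,0).
\]
The strength of the field is measured by $\omega=cB_\odot/n\simeq4.2\times10^{-13}$.

To leading order in $L/R$, an arm obeys Hill's equations
\begin{equation}
\ddot x-2\dot y-3x=f_x,\qquad \ddot y+2\dot x=f_y,\qquad \ddot z+z=f_z ,
\label{hill}
\end{equation}
with the perturbing relative acceleration on the right. The three arms add up to zero, so they can be represented by one complex solution:
\begin{equation}
\bv l_k=L\,{\rm Re}\big[e^{i\phi_k}(\bv e+\bv u)\big],\qquad
\bv e=(\tfrac12,\,i,\,s),\qquad s=\tfrac{\sqrt3}{2},
\label{arms}
\end{equation}
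where $\phi_k=t+2\pi k/3+{\rm const}$. For $\bv u=0$ this is the equilateral LISA triangle, inclined by $60^\circ$ to the ecliptic. Its relative velocities in non-rotating axes are obtained by replacing $\bv e$ with $\bv W=(-\frac i2,-\frac12,is)$. Its unit normal is $\bv N=(-s,0,\frac12)$. We shall use
\begin{equation}
\bv e\cdot\bv e=0,\qquad \bv e\times\hat y=\bv N,\qquad \bv e\times\bv W=-s\,\bv e .
\label{identities}
\end{equation}
A small perturbation $\bv u(t)$ changes the lengths by
\begin{equation}
\delta L_k/L=\tfrac12{\rm Re}\big[e^{2i\phi_k}\,\bv e\cdot\bv u+\bv e^*\cdot\bv u\big].
\label{length}
\end{equation}

Suppose that an additional acceleration $-\nabla\delta\Phi+\bv v\times\bv b$ acts, and that the reference orbit is displaced within its plane by $\xi$. Linearizing across an arm gives the forcing $e^{i\phi_k}\bv f$, with
\begin{equation}
\bv f=-\nabla\partial_e\delta\Phi+\bv W\times\bv b+\hat y\times\partial_e\bv b
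+3\big(i\xi_y-\xi_x,\ i\xi_x+\tfrac12\xi_y,\ s\xi_x\big).
\label{forcing}
\end{equation}
The last term is $\partial_\xi\partial_e\nabla(1/r)$, the change of the solar tide. A slow precession of the orbital plane is handled by letting the axes follow it. This adds twice their angular velocity to $\bv b$ and does not affect lengths.

\subsection{Solar gravito-magnetism in the arms}

For the component of the spin along $\hat z$, per unit $\omega\cos\chi$, Eq.~(\ref{dipole}) gives $\bv b=\hat z$ and $\partial_e\bv b=-3(s,0,\frac12)$. The circular orbit of unit frequency has $\xi=(-\frac13,0,0)$. Equations (\ref{forcing}) and (\ref{hill}) give
\begin{equation}
\bv f=(-1,-\tfrac i2,2s),\qquad \bv u=(it,\,-2t-\tfrac{3i}2,\,-ist).
\label{parallel}
\end{equation}

For the component along $\bv m$ we let the axes precess at $\omega\sin\chi\,\bv m$. Per unit $\omega\sin\chi$ we then have $\bv b=(0,3m_y,0)$ on the reference orbit, which is therefore undisturbed. The $x$ and $z$ components of $\partial_e\bv b$ are $3(m_x-im_y)$ and $-3sm_x$. Hence
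\begin{align}
\bv f&=(0,0,-\tfrac94)\,e^{it}+(-3s,0,-\tfrac34)\,e^{-it},\nonumber\\
\bv u&=(0,0,\tfrac34)\,e^{it}+(s,0,-\tfrac34)\,e^{-it}.
\label{tilt}
\end{align}
Inserting both solutions in Eq.~(\ref{length}), we find
\begin{align}
\frac{\delta L_k}{L}={}&\frac{\sqrt3}{16}\,\omega\sin\chi\,\big[2\cos t+3\cos(2\phi_k+t)-\cos(2\phi_k-t)\big]\nonumber\\
&+\frac38\,\omega\cos\chi\,\big[3t\sin2\phi_k+2\cos2\phi_k-2\big].
\label{signal}
\end{align}
Other initial conditions add free solutions of Eq.~(\ref{hill}), which we treat in Sec.~\ref{measure}. The secular term grows by $7.4$ mm per year, but it has the same form as the effect of the Schwarzschild precession. The useful terms are those due to the tilt. The line at three cycles per year has an amplitude of $43\,\mu$m.

\subsection{Solar gravito-magnetism in the Sagnac delay}

The conservation law can now be checked directly. The vector area of the triangle is $-\frac s2L^2\bv N$. The flux term of Eq.~(\ref{split}) therefore contains the annual modulation $-\frac32L^2\omega\sin\chi\cos t$, which would amount to $0.33$ nm in $c\Delta$.

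The kinematic term is $sL^2\,{\rm Im}(\bv Z^*\cdot\bv V)$, where
\[
\bv Z=e^{it}(\bv e+\bv u),\qquad \bv V=\dot{\bv Z}+\hat z\times\bv Z+\omega\sin\chi\;\bv m\times\bv Z .
\]
With the solution (\ref{tilt}), the three parts of $\bv V$ contribute $\frac32$, $-\frac32$ and $\frac32$ times $L^2\omega\sin\chi\cos t$. Their sum cancels the modulation of the flux.

To find what remains we use Eq.~(\ref{drift}) at order $L^3$. A cubic form summed over the three arms (\ref{arms}) is $\frac34$ of the real part of its value on the complex solution. The factor $e^{3i\phi}\equiv e^{3i\phi_k}$ is common to the three arms. With Eq.~(\ref{identities}) we get $c^2\dot\Delta=\frac18L^3\,{\rm Re}(e^{3i\phi}K)$, where
\[
K=-\tfrac{15}8-\tfrac{45}4u_x+9\,\bv e\cdot\bv u+\tfrac{15}2\xi_x
+\omega\,(\partial_N-2s)\,\partial_e^2\,\frac{\hat J\cdot\bv x}{r^3}.
\]
The first four terms are the expansion of $\partial_l^3(1/r)=(9l_x\,\bv l\cdot\bv l-15l_x^3)/r^4$. The last is evaluated using $r^2=1+\lambda$ along $\hat x+\lambda\bv e$, and equals $\omega(\frac{21}2s\hat J_x-9is\hat J_y-\frac{39}8\hat J_z)$. Equations (\ref{parallel}) and (\ref{tilt}) then give
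\[
K=-\tfrac{15}8+s\,\omega\sin\chi\,\big(\tfrac{33}2e^{it}-\tfrac{51}4e^{-it}\big)
+\omega\cos\chi\,\big(\tfrac{49}8-\tfrac{63}2it\big).
\]
Integrating and restoring the dimensions, the GM part of the delay is, up to a constant,
\begin{align}
c\,\delta\Delta=\frac{B_\odot L^3}{R}\Big\{&\frac{3\sqrt3}{128}\sin\chi\,\big[11\sin(3\phi+t)-17\sin(3\phi-t)\big]\nonumber\\
&+\cos\chi\,\Big[\frac{133}{192}\sin3\phi-\frac{21}{16}\,t\cos3\phi\Big]\Big\}.
\label{residual}
\end{align}
There is no annual line. The tilt of the spin appears at two and four cycles per year, with amplitudes of only $2.5$ pm and $1.6$ pm. The terms in $\cos\chi$ merely shift the amplitude and frequency of a Newtonian line.

\section{Proposed measurement}\label{measure}

We therefore turn to the arm lengths. The signal (\ref{signal}) must be distinguished from errors in the eighteen initial conditions, from spherically symmetric corrections to the solar field, and from the quadrupole. We take the direction of the solar axis as known, and treat all these effects to first order.

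Define five amplitudes by writing
\begin{align}
\delta L_k/L={}&a_0\cos t+a_+\cos(2\phi_k+t)+a_-\cos(2\phi_k-t)\nonumber\\
&+a_t\,t\sin t+a_4\cos(2\phi_k+2t)+\dots
\label{amplitudes}
\end{align}
The dots stand for the other sines and cosines that occur, possibly multiplied by $t$. All these terms are linearly independent functions of $(k,t)$ on any interval of time, so the amplitudes are determined by the data. Table~\ref{tab} lists the responses of the form $\bv u=\bv u_+e^{it}+\bv u_-e^{-it}$, with the amplitudes that follow from Eq.~(\ref{length}). Its first row is Eq.~(\ref{tilt}), and the others are obtained as follows.

\begin{table}
\tbl{Responses at the odd harmonics of the year.}
{\begin{tabular}{@{}lcccccc@{}}
\toprule
Perturbation & $\bv u_+$ & $\bv u_-$ & $a_0$ & $a_+$ & $a_-$ & $a_t$\\
\colrule
Spin, per $\omega\sin\chi$ & $(0,0,\frac34)$ & $(s,0,-\frac34)$ & $\frac s4$ & $\frac{3s}8$ & $-\frac s8$ & $0$\\[3pt]
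Along-track offset & $0$ & $(0,-i,0)$ & $-\frac12$ & $0$ & $\frac12$ & $0$\\[3pt]
Radial offset & $0$ & $(1,-\frac{3t}2,0)$ & $\frac14$ & $0$ & $\frac14$ & $\frac34$\\[3pt]
Eccentricity & $(\frac12,-\frac i4,-\frac s2)$ & $(-\frac12,0,\frac{3s}2)$ & $\frac14$ & $\frac1{16}$ & $\frac7{16}$ & $0$\\[3pt]
Quadrupole, per $Q$ & $(-\frac s6,\frac{is}{12},-\frac13)$ & $(-\frac{5s}6,0,\frac12)$ & $-\frac s8$ & $-\frac s4$ & $\frac s{24}$ & $0$\\
\botrule
\end{tabular}}
\label{tab}
\end{table}

\textit{Relative initial conditions.} These twelve parameters correspond to the six complex free solutions of Eq.~(\ref{hill}). Two solutions are the offsets in the table. Multiplying them by $i$ exchanges sines and cosines, and gives no contribution to the five amplitudes. Two more have constant $\bv u$. The last two are $\bv u=(\frac\alpha2,-i\alpha,s\beta)e^{-2it}$, which give
\begin{equation}
\delta L_k/L=\tfrac18{\rm Re}\big[(5\alpha+3\beta)e^{2i(\phi_k-t)}+3(\beta-\alpha)e^{-2it}\big].
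\label{even}
\end{equation}
None of these last four solutions contributes to the five amplitudes.

\textit{The reference orbit.} Three of its six parameters are rigid rotations. Two describe an eccentricity: the displacement $\xi=(\cos t,-2\sin t,0)$, and the same a quarter of a year later. For the first, Eq.~(\ref{forcing}) gives
\[
\bv f=(-\tfrac92,3i,\tfrac{3s}2)\,e^{it}+(\tfrac32,0,\tfrac{3s}2)\,e^{-it},
\]
whose solution is in the table. The second gives the corresponding sines. The sixth parameter is the radius, which acts like the next class of perturbations.

\textit{Spherically symmetric fields.} These include an error in $GM_\odot$, the Schwarzschild corrections, and any additional central potential. They give a constant $\bv f$, hence $\bv u=\bv u_0+t\bv u_1$. The arm lengths acquire only the harmonics $1$ and $e^{\pm2i\phi_k}$, possibly multiplied by $t$.

\textit{The quadrupole.} Put $q=J_2(R_\odot/R)^2$, with $R_\odot$ the solar radius, so that
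\[
\delta\Phi=q\,\frac{3(\hat J\cdot\bv x)^2-r^2}{2r^5}.
\]
Its part independent of $t$ again gives a constant $\bv f$. Its annual part is $Q\,z\,(\bv m\cdot\bv x)/r^5$, with $Q=3q\sin\chi\cos\chi$. Axes precessing at $-Q\bv m/2$ leave the reference orbit undisturbed. With $\bv b=-Q\bv m$, Eq.~(\ref{forcing}) gives
\[
\bv f/Q=(\tfrac{3s}2,-is,1)\,e^{it}+(\tfrac{5s}2,0,\tfrac12)\,e^{-it},
\]
which leads to the last row of the table.

The semiannual part is $\frac38q\sin^2\!\chi\;he^{2it}$ plus its complex conjugate. In coordinates measured from the reference point,
\[
h=\frac{(1+x+iy)^2}{r^5}=1-3x+2iy+6x^2-8ixy-\tfrac72y^2-\tfrac52z^2+\dots
\]
The linear terms displace the reference orbit according to Eq.~(\ref{hill}), and the quadratic ones enter Eq.~(\ref{forcing}). In units of $\frac38q\sin^2\!\chi\;e^{2it}$ we find
\[
\xi=(-\tfrac13,\tfrac i6,0),\qquad \bv f=(-\tfrac{27}2,\tfrac{41i}4,4s),\qquad \bv u=(\tfrac56,-\tfrac{7i}{12},-\tfrac s2).
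\]
Here $\bv e\cdot\bv u=\frac58$, so that
\begin{equation}
a_4=\tfrac{15}{128}\,q\sin^2\chi .
\label{afour}
\end{equation}
The conjugate term produces only the harmonics of Eq.~(\ref{even}), possibly multiplied by $t$. No other perturbation considered here contributes to $a_4$.

The combination $11a_+-a_0-a_-+\frac23a_t$ vanishes on the three middle rows of Table~\ref{tab}. It equals $2\sqrt3\,\omega\sin\chi$ for the spin and $-4\sqrt3\,q\sin\chi\cos\chi$ for the quadrupole. Eliminating $q$ by Eq.~(\ref{afour}), we arrive at
\begin{equation}
D\equiv11a_+-a_0-a_-+\frac23a_t+\frac{512\sqrt3}{15}\,a_4\cot\chi
=\frac{4\sqrt3\,GJ\sin\chi}{c^2nR^3}.
\label{main}
\end{equation}
\textit{To first order in the perturbations and leading order in $L/R$, the observable $D$ measures the solar angular momentum independently of all initial conditions, of spherically symmetric corrections to the field, and of $J_2$.} It requires no knowledge of the rotation of the constellation.

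\subsection{Finite arm length}

A data analysis would fit exact orbits, since the errors in the initial conditions are far larger than the signal. We must therefore check that the separation is not an artifact of the limit $L/R\to0$. A parameter that is invisible in that limit might imitate the spin at the next order.

Take as nominal motion three exact Kepler ellipses, related by rotations of $120^\circ$ and time shifts of a third of a year, as in Ref.~[\citenum{PBV}]. This symmetry acts on the responses by $(\mathcal T\delta L)_k(t)=\delta L_{k-1}(t+2\pi/3)$. By variation of the orbital elements, every first-order response is a polynomial of degree at most two in $t$, with periodic coefficients. Hence $(\mathcal T^3-1)^3=0$.

Let $\Pi$ project onto the generalized eigenspaces of $\mathcal T$ with eigenvalues $e^{\pm2\pi i/3}$. It is a polynomial in $\mathcal T$, independent of $L$ and divisible by $\mathcal T-1$. Let $V$ be the space of responses to the initial conditions. If $\rho$ is the response to a spherically symmetric field, then $\mathcal T\rho$ is a response to the same field. So $\mathcal T\rho-\rho\in V$, and $\Pi\rho\in\Pi V$.

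On the eighteen initial conditions, the symmetry cyclically permutes three blocks of dimension six. Its cube is the Kepler period map, whose eigenvalues all equal one. Each cube root of unity thus has multiplicity six, and $\Pi$ retains twelve directions. Two of them are rigid tilts, which change no length. Therefore $\dim\Pi V\le10$.

The responses $\delta L_k/L$ are continuous as $L/R\to0$, if the relative initial conditions are scaled with $L$. In that limit we have exhibited ten independent elements of $\Pi V$: the three middle rows of Table~\ref{tab}, their three sine counterparts, and the four in Eq.~(\ref{even}). Equations (\ref{afour}) and (\ref{main}) show that the projected quadrupole and spin responses are independent of these and of each other.

Linear independence of finitely many functions persists under small changes. For sufficiently small $L/R$, the ten functions therefore span $\Pi V$, and the spin response is not a combination of the unwanted ones. For analytic perturbing fields the responses are analytic in $t$, so the conclusion holds on any interval of observation.

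\subsection{Size of the signal}

With the solar values above, $LD=0.46$ mm. The absolute values of the five coefficients in Eq.~(\ref{main}) add up to $478$, most of which is the cost of removing $J_2$. Suppose, following Ref.~[\citenum{T21}], that displacements are resolved to $10$ pm, and assign that error to each amplitude $La$. The error on $LD$ is then at most $4.8$ nm, or $10^{-5}$ of the signal. The corresponding threshold for the solar field is
\begin{equation}
B_{(\min)}\simeq3\times10^{-33}\,{\rm m}^{-1},
\label{threshold}
\end{equation}
about $600$ times below the figure quoted there.

Equation (\ref{threshold}) compares two methods under the same ideal assumptions, and is not a forecast for the mission. The $10$ pm figure refers to the millihertz band, whereas both methods operate at a few cycles per year. Our signal corresponds to relative accelerations of order $n^2L\omega\sin\chi\simeq5\times10^{-18}\,{\rm m\,s^{-2}}$. Unmodelled forces at these frequencies, including constant self-gravity, would have to be well below that level, which is far outside LISA's specifications. The attraction of planets and asteroids would have to be modelled equally well, and the laser frequency controlled over years. We have not addressed these problems.

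\section{Polarization of the beams}

Ref.~[\citenum{T21}] also considers a rotation of the plane of polarization by the angle $-\bv B\cdot\bv l/2$ along an arm. For the galactic field this is not an independent observable. The axes in which $\bv B_0$ disappears turn with angular velocity $-c\bv B_0/2$. During the flight time $|\bv l|/c$ they rotate about the beam by exactly $-\bv B_0\cdot\bv l/2$. Polarizers whose orientation is set by the constellation turn with those axes, and register no change. This argument does not apply to the non-uniform solar field.

\section{Conclusion}

The GM flux through a freely falling triangle cannot be treated separately from the motion of its vertices. Their joint contribution to the Sagnac delay is conserved at the order of the area, and drifts according to Eqs.~(\ref{drift}) and (\ref{covariant}). The annual modulations proposed for LISA are therefore absent. For the Milky Way and its dark halo the outcome is negative: only the gradient of the field can act, and its effect on the delay is many orders of magnitude below a picometre.

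For the Sun, the same orbital response produces a much larger signal in the arm lengths. The tilt of the solar axis makes it distinguishable from orbit errors, from spherically symmetric corrections and from the quadrupole, and Eq.~(\ref{main}) extracts it from data internal to the constellation. Whether a real mission can use it depends on the quality of free fall, and of the force models, over periods of months.

\end{document}
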